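\documentclass[reqno]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calv}{\mathscr V}
\newcommand{\calr}{\mathcal R}
\newcommand{\lcal}{\mathcal L}
\newcommand{\Y}{\widetilde{\mathscr Y}}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tpi}{\widetilde\pi}
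\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

\title{A short proof of Ax--Schanuel for the Drinfeld $j$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ax--Schanuel theorem with derivatives for the
Drinfeld $j$-function, which Binyamini, Novikov and Saettone established in odd
characteristic. The proof works in characteristic $2$ as well.

Two comparisons of Taylor coefficients show that an atypical intersection cannot
have Zariski dense monodromy. Liouville's theorem on the Drinfeld upper
half-plane then produces a constant coordinate or a Hecke relation. We use no
differential Galois theory, no strong approximation and no Galois
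representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\medskip
\noindent\textbf{Functional transcendence.}\quad
Theorems of Ax--Schanuel type assert that an algebraic variety meets the graph
of a uniformizing map in the expected dimension, unless a weakly-special
subvariety accounts for the excess. The exponential function was treated by Ax
\cite{ax}, the modular function by Pila and Tsimerman \cite{pt}, and Shimura
varieties by Mok, Pila and Tsimerman \cite{mpt}. Binyamini, Novikov and Saettone
\cite{bns} recently proved such a theorem for the Drinfeld $j$-function in odd
characteristic, and stated that they expect it to hold in characteristic $2$.
This paper gives a simpler proof of their theorem, valid in every
characteristic.

\medskip
\noindent\textbf{The Drinfeld $j$-function.}\quad
Let $q$ be a power of a prime $p$. Put $A=\F_q[T]$, $F=\F_q(T)$ and
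$F_\infty=\F_q(\!(1/T)\!)$, and let $\Ci$ be the completed algebraic closure of
$F_\infty$. On the Drinfeld upper half-plane
$\Omega=\p^1(\Ci)-\p^1(F_\infty)$ one has the modular forms $g$ and $h$ of
weights $q-1$ and $q+1$, normalized as in \cite{gekeler}. If $\tpi$ is the
Carlitz period, the false Eisenstein series and the $j$-function are
\[
E=-\frac{1}{\tpi h}\frac{dh}{dz}
\qquad\text{and}\qquad
j=-\frac{g^{q+1}}{h^{q-1}}.
\]
We write $\bj\colon\Omega^n\to\A^n$ for the product of $n$ copies of $j$.

For $\gamma\in\gl_2(F)$, the Zariski closure of the set of points
$(j(z),j(\gamma z))$ is a curve $T_\gamma\subset\A^2$, called a Hecke
correspondence. The \emph{weakly-special subvarieties} of $\A^n$ are the
irreducible components of the loci defined by conditions $x_i=a_i$, with
$a_i\in\Ci$, and $(x_i,x_k)\in T_\gamma$, with $i\ne k$. So an irreducible
variety lies in a proper weakly-special subvariety exactly when one of its
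coordinates is constant or one pair of its coordinates maps into some
$T_\gamma$.

\medskip
\noindent\textbf{Main result.}\quad
We keep the notation of \cite{bns}. The space $\Y=\p^1\times\A^3$ has
coordinates $(z,E,g,h)$, and $\pi_j^n\colon\Y^n\dashrightarrow\A^n$ is given on
each factor by $-g^{q+1}/h^{q-1}$. A \emph{product Ramanujan leaf} in $\Y^n$ is
a product of $n$ graphs of the map $z\mapsto(E(z),g(z),h(z))$, each taken over a
connected admissible open subset of $\Omega$.

\begin{thmA}
Let $q$ be any prime power. Suppose that an irreducible analytic subvariety
$\calv$ lies in the intersection of an irreducible algebraic subvariety
$V_0\subset\Y^n$ with a product Ramanujan leaf $\lcal$, and that its Zariski
closure $V\subset V_0$ satisfies
\[
\dim V<\dim\calv+3n.
\]
Then some proper weakly-special subvariety of $\A^n$ contains the Zariski
closure of $\pi_j^n(V)$.
\end{thmA}

For odd $q$ this is \cite[Theorem~A]{bns}.

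\begin{rmk}
The transformation laws \eqref{e:laws} below make sense for every
$\gamma\in\Sl_2(\Ci)$. They define isomorphisms between Zariski open subsets of
$\Y$ which preserve $g^{q+1}/h^{q-1}$. Hence Theorem~A also holds for the
translates of $\lcal$ by $\Sl_2(\Ci)^n$.
\end{rmk}

\medskip
\noindent\textbf{Strategy of the proof.}\quad
Let $G=\pgl_2^n$. The functions $z,E,g,h$ fit into a matrix $M(z)$ with
$M(\gamma z)=\gamma M(z)$ in $\pgl_2$. At a point of $V$ we can form this
matrix in two ways: from the coordinates of the point, or from a preimage in
$\Omega^n$ of its $j$-invariants. The quotient is a multivalued analytic map
$\Lambda$ from $V$ to $G$, and one of its branches is the identity on $\calv$.
Let $S$ be the smallest analytic set containing the image of that branch near a
general point of $\calv$. A count of fiber dimensions shows that $S$ is not open
in $G$.

We then use twice the fact that an analytic identity whose Taylor coefficients
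depend algebraically on a parameter holds for all values of the parameter, once
it holds for a Zariski dense set of them. Applied to
$\Lambda(w')\Lambda(w)^{-1}$, with parameter $w\in V$, this shows that $S$ is a
group. Applied to $a\Lambda(w)a^{-1}$, with parameter $a\in G$, it shows that a
Zariski dense $S$ would contain open pieces of conjugacy classes, and would
therefore be open. So $\Lambda$ takes values in a proper algebraic subset of
$G$. By analytic continuation, that subset contains the monodromy group of $V$.

\medskip
\noindent\textbf{From monodromy to weakly-special.}\quad
It remains to see why monodromy can fail to be Zariski dense. This reduces to
the case of a curve with two nonconstant coordinates. Its lift to $\Omega^2$ is
then a correspondence of finite degree over both factors. Since bounded
holomorphic functions on $\Omega$ are constant, the correspondence is algebraic.
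The Riemann--Hurwitz formula shows that it has the form
$z_2=\delta(z_1^{p^k})$ with $\delta\in\pgl_2(\Ci)$. Finally, it must match the
cusps with the cusps, and this gives $k=0$ and $\delta\in\pgl_2(F)$.

\medskip
\noindent\textbf{Earlier works.}\quad
The plan of extracting a subgroup from the directions transverse to a leaf is
due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{bcfn}, and has its
roots in Ax's paper \cite{ax2}. It was brought to characteristic $p$ in
\cite{bns}. From that paper we take the matrix $M$, the transverse map, the idea
that its whole image germ is a group, the use of constant fiber dimension, and
the reduction to two coordinates. Lemmas~\ref{l:fibers}, \ref{l:sparse},
\ref{l:rank} and~\ref{l:group} are counterparts of statements in \cite{bns}. We
prove all of them here and use no result of that paper.

There are three main simplifications. First, analytic continuation replaces the
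Hasse--Schmidt foliations of \cite{bns}, together with their quotients and
Galois groups. The theorems of Bosser and Pellarin \cite{bp}, on which those
foliations rest, are not needed either. Second, the sparsity theorem of
\cite{bns} is proved by classifying subgroup germs of $\pgl_2^2$. We avoid the
classification by running, on jets of all orders, the classical argument that
the Lie algebra of a Zariski dense subgroup is an ideal. Third, the passage to
Hecke correspondences in \cite{bns} uses congruence towers, strong
approximation, the automorphisms of the abstract group $\pgl_2(\Ci)$, results of
Pink, and the Tate conjecture for Drinfeld modules. All of this is replaced by
Proposition~\ref{p:pair}.

For a single family of Drinfeld modules, Zariski density of the analytic
monodromy is due to Breuer and Pink \cite{breuerpink}. The Liouville property of
$\Omega$ is well known, and our use of it is in the spirit of Berkovich's
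theorem that the automorphisms of $\Omega$ are M\"obius transformations
\cite{berkovich}. Unipotent elements were already used to exclude Frobenius
twists, by a counting argument, in the Ax--Lindemann theorem of \cite{bnspz}.
Ax--Schanuel statements for formal maps to commutative groups in characteristic
$p$ are due to Kowalski \cite{kow}, who has also announced a version of Ax's
formal intersection theorem in arbitrary characteristic
\cite[Section~6]{kow2}.

\medskip
\noindent\textbf{Organization of the paper.}\quad
Section~2 states the standard facts we rely on, proves the Liouville theorem,
and defines monodromy groups. Section~3 shows that an atypical intersection has
non-dense monodromy (Theorem~\ref{t:abstract}) and that non-dense monodromy
forces a weakly-special subvariety (Theorem~\ref{t:monodromy}). Theorem~A is
deduced in Section~\ref{ss:proofA}.

\subsubsection*{Conventions}
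Varieties are irreducible and reduced. Varieties and rigid spaces are taken over
$\Ci$, and points are $\Ci$-points. Analytic subvarieties are reduced and
locally closed. Polydiscs are closed, with radii in $|\Ci^\times|$. We write
$\Gamma$ for the image of $\gl_2(A)$ in $\pgl_2(\Ci)$, and $e$ for the identity
of any group. Throughout, $G=\pgl_2^n$, an affine group of dimension $3n$.

\section{The Drinfeld \texorpdfstring{$j$}{j}-function}

\subsection{The Drinfeld upper half-plane}

\subsubsection{Rigid-analytic background}
Besides the inverse function theorem and the basic properties of finite
morphisms, we use three facts.

\smallskip
\noindent\emph{Identity principle} \cite[Sections~2.2--2.3]{conrad}.
An irreducible rigid space is connected and equidimensional, and a closed
analytic subset containing a neighborhood of one point is the whole space.
Connected smooth spaces, analytifications of varieties, and non-empty Zariski
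open subsets of irreducible spaces are irreducible.

\smallskip
\noindent\emph{Weierstrass finiteness} \cite[Kapitel~II, \S2]{gr}.
A local homomorphism $R\to R'$ between algebras of convergent power series is
finite if $R'/\mathfrak m_RR'$ has finite dimension over $\Ci$.

\smallskip
\noindent\emph{Mittag-Leffler decomposition} \cite[Section~2.2]{fvdp}.
Let $f$ be holomorphic, with supremum norm $\|f\|$, on the complement in $\p^1$
of finitely many disjoint discs $|\omega-b_i|<\rho$, where
$\rho\in|\Ci^\times|$. Then
\begin{equation}\label{e:ML}
f(\omega)=f(\infty)+\sum_i\sum_{k\ge1}\frac{c_{ik}}{(\omega-b_i)^k}
\qquad\text{with}\quad |c_{ik}|\le\|f\|\rho^k.
\end{equation}

\subsubsection{Modular forms}\label{ss:forms}
The following facts hold for every $q$; see \cite[Section~6]{drinfeld} and
\cite{gekeler}.

The space $\Omega$ is admissibly covered by two $\Gamma$-stable families of
affinoids, indexed by the vertices and by the edges of the Bruhat--Tits tree.
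The members of each family are pairwise disjoint and have finite stabilizers in
$\Gamma$. The space $\Gamma\backslash\Omega$ is glued from the quotients of
these affinoids by their stabilizers, and $j$ identifies it with $\A^{1,\an}$.

For $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\gl_2(A)$
and $J=cz+d$, one has
\begin{equation}\label{e:laws}
g(\gamma z)=J^{q-1}g(z),\qquad
h(\gamma z)=\frac{J^{q+1}h(z)}{\det\gamma},\qquad
\tpi E(\gamma z)=\frac{J^2\,\tpi E(z)-cJ}{\det\gamma}.
\end{equation}
The form $h$ has no zeros, and $dg/dz=\tpi(Eg+h)$. Consequently
\begin{equation}\label{e:dj}
\frac{dj}{dz}=\tpi\,\frac hg\,j,
\end{equation}
so $j$ is \'etale on $\Omega^\times:=\{j\ne0\}=\{g\ne0\}$.

Let $\exp_C$ be the Carlitz exponential, an additive entire function, and put
$t(z)=1/\exp_C(\tpi z)$. Let $\calr_0$ be the ring of $A$-periodic holomorphic
functions on $\Omega$ that are meromorphic at the cusp. This means that for
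small $t$ they are given by a Laurent series in $t$ with finite principal part.
The ring $\calr_0$ contains $E$, $g$ and $h^{\pm1}$, and its $\Gamma$-invariant
elements are the polynomials in $j$. Hence the ring
\[
\calr:=\calr_0[1/j]
\]
contains $E$, $g^{\pm1}$ and $h^{\pm1}$, and its $\Gamma$-invariant elements
form $\Ci[j^{\pm1}]$.

\subsubsection{Liouville's theorem}
For a finite set $\Sigma\subset\Ci$, put $\Omega_\Sigma:=\Omega-j^{-1}(\Sigma)$.

\begin{lem}\label{l:liouville}
Let $f$ be holomorphic on $\Omega_\Sigma$, with $|f(z)|\le C\max(1,|z|)^k$ for
some constant $C$ and integer $k\ge0$. Then $f$ is a polynomial. In particular,
$\Omega_\Sigma$ is connected.
\end{lem}

\begin{proof}
The set $j^{-1}(\Sigma)$ meets each affinoid of $\Omega$ in finitely many
points. Near each of them $f$ is bounded, so its Laurent expansion has no
negative terms. Thus $f$ extends to $\Omega$. Fix $a\in\Omega$. Subtracting the
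terms of degree less than $k$ of the Taylor series at $a$, and dividing by
$(z-a)^k$, we reduce to the case where $|f|\le C$ on $\Omega$.

In the coordinate $\omega=1/(z-a)$, the complement of $\Omega$ is a compact set
$Q\subset\Ci$. For $\rho\in|\Ci^\times|$, cover $Q$ by finitely many disjoint
discs $|\omega-b_i|<\rho$ with $b_i\in Q$. If $\omega\in\Ci-Q$ and
$\rho<\dist(\omega,Q)$, then \eqref{e:ML} gives
$|f(\omega)-f(\infty)|\le C\rho/\dist(\omega,Q)$. Letting $\rho\to0$, we see
that $f$ is constant. The last assertion follows by taking $f$ to be an
idempotent.
\end{proof}

\subsubsection{Cusps}
Call a point of $\p^1(\Ci)$ a \emph{cusp} of a subgroup $\Gamma'\subset\Gamma$
if it is the only fixed point of some element of $\Gamma'$.

\begin{lem}\label{l:cusps}
A subgroup $\Gamma'\subset\Gamma$ of finite index is Zariski dense in $\pgl_2$
and has no finite orbit on $\p^1(\Ci)$. Its set of cusps is $\p^1(F)$.
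\end{lem}

\begin{proof}
Every point of $\p^1(F)$ is $\gamma\infty$ for some $\gamma\in\Gamma$. It is a
cusp, because $\Gamma'$ contains
$\gamma\left[\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right]\gamma^{-1}$ for
infinitely many $a\in A$. Taking the points $\infty$ and $0$, we see that the
Zariski closure of $\Gamma'$ contains the upper and lower unipotent subgroups,
which generate $\pgl_2$. A finite orbit would be stable under this closure, so
there is none.

Conversely, a matrix $\gamma\in\gl_2(A)$ with exactly one fixed point has a
double eigenvalue $\lambda$. For odd $q$ we have $\lambda=\tr(\gamma)/2\in F$.
For even $q$, the equation $\lambda^2=\det\gamma\in\F_q$ gives
$\lambda\in\F_q$. In both cases the eigenline is defined over $F$.
\end{proof}

\subsection{Analytic monodromy}

As in \cite{dejong}, we say that a morphism $X'\to X$ of smooth rigid spaces is
a \emph{covering map} if $X$ is admissibly covered by connected affinoids
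$X_\alpha$, over each of which $X'$ is a disjoint union of finite \'etale
spaces. This property is preserved by products and by base change. By
Section~\ref{ss:forms}, $j\colon\Omega^\times\to\Gm^\an$ is a covering map.

Let $Z$ be a connected component of $X'$. Over $X_\alpha$ it is a disjoint union
of connected finite \'etale spaces, each of which maps onto $X_\alpha$. So the
image of $Z$ either contains $X_\alpha$ or misses it. We conclude that
\begin{equation}\label{e:cover}
\text{if $X$ is connected, then $Z\to X$ is surjective, and it is an
isomorphism if it is injective.}
\end{equation}

Now let $V$ be a smooth variety and let $x=(x_1,\dots,x_n)\colon V\to\Gm^n$ be a
morphism. Consider the fiber product
\[
V_x:=\{(w,z)\in V^\an\times(\Omega^\times)^n: x(w)=\bj(z)\}.
\]
Its projection to $V^\an$ is a covering map whose fibers are the
$\Gamma^n$-orbits. The stabilizer $\Delta\subset\Gamma^n$ of a connected
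component $Z$ of $V_x$ is called a \emph{monodromy group} of $x$. By
\eqref{e:cover}, $\Gamma^n$ permutes the components transitively, so all
monodromy groups of $x$ are conjugate. Note that $\gamma\in\Delta$ as soon as
$\gamma Z$ meets $Z$.

\begin{lem}\label{l:functorial}
Let $Z$ and $\Delta$ be as above.
\begin{enumerate}
\item If $\iota\colon W\to V$ is a morphism of smooth varieties, then every
monodromy group of $x\circ\iota$ is contained in a monodromy group of $x$.
\item Let $I\subset\{1,\dots,n\}$ and $x_I=(x_i)_{i\in I}$. The image $Z_I$ of
$Z$ in $V_{x_I}$ is a connected component, with stabilizer $\pr_I(\Delta)$. If
$\pr_I$ is injective on $\Delta$, then $Z\to Z_I$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The equivariant map $W_{x\circ\iota}\to V_x$ sends each component into a
component, which gives (1).

The map $V_x\to V_{x_I}$ is a base change of a power of $j$, hence a covering
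map. So $Z_I$ is a component by \eqref{e:cover}, and it is stable under
$\pr_I(\Delta)$. Conversely, suppose that $\beta\in\Gamma^I$ stabilizes $Z_I$,
and take $(w,z)\in Z$. Then $(w,\beta z_I)$ lifts to a point of $Z$. This point
can be written as $(w,\gamma z)$ with $\pr_I(\gamma)=\beta$, and then
$\gamma\in\Delta$. In the same way, two points of $Z$ with equal images in $Z_I$
differ by an element $\gamma\in\Delta$ with $\pr_I(\gamma)=e$. The last
assertion now follows from \eqref{e:cover}.
\end{proof}

\section{Ax--Schanuel}

\subsection{Frames and jets}

\subsubsection{The frame}
Following \cite{bns}, for $z\in\Omega^\times$ we put
\begin{equation}\label{e:frame}
M(z):=\begin{bmatrix}1&z\\0&1\end{bmatrix}L(z),
\qquad\text{where}\quad
L:=\begin{bmatrix}1&0\\-\tpi E&h/g\end{bmatrix}\in\gl_2(\calr).
\end{equation}
By \eqref{e:laws}, the matrices $M(\gamma z)$ and
$(J/\det\gamma)\,\gamma M(z)$ have the same second column, the same lower left
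entry and the same determinant. Their lower right entry is nonzero, so they are
equal. Therefore the map $\bM\colon(\Omega^\times)^n\to G$ given by $M$ in each
coordinate satisfies
\begin{equation}\label{e:equivariant}
\bM(\gamma z)=\gamma\,\bM(z)\qquad\text{for }\gamma\in\Gamma^n.
\end{equation}
The next lemma plays the part of the differential equation of $j$.

\begin{lem}\label{l:ode}
There is a matrix $N(X,\xi)$ with entries in $\Ci[X^{\pm1}][\![\xi]\!]$, equal
to the identity at $\xi=0$, such that for every $z\in\Omega^\times$ and all $z'$
near $z$,
\[
M(z')^{-1}M(z)=N\bigl(j(z),\,j(z')-j(z)\bigr)\qquad\text{in }\pgl_2.
\]
\end{lem}

\begin{proof}
Write $z'=z+\varepsilon$. Since $\exp_C$ is additive,
\[
t(z+\varepsilon)=\frac{t(z)}{1+t(z)\exp_C(\tpi\varepsilon)}.
\]
Substituting this in the $t$-expansion of $f\in\calr_0$ shows that the
coefficients of $f(z+\varepsilon)$, as a series in $\varepsilon$, are again
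meromorphic at the cusp. Hence $f(z+\varepsilon)\in\calr[\![\varepsilon]\!]$ for
every $f\in\calr$. By \eqref{e:dj}, the linear coefficient of
$\xi:=j(z+\varepsilon)-j(z)$ is a unit of $\calr$, so
$\calr[\![\varepsilon]\!]=\calr[\![\xi]\!]$. It follows that
\[
M(z')^{-1}M(z)=L(z+\varepsilon)^{-1}
\begin{bmatrix}1&-\varepsilon\\0&1\end{bmatrix}L(z)
\]
has entries in $\calr[\![\xi]\!]$, and it is the identity at $\xi=0$. Divide it
by its lower right entry. By \eqref{e:equivariant}, the resulting matrix does
not change when $(z,z')$ is replaced by $(\gamma z,\gamma z')$ with
$\gamma\in\Gamma$. Neither does $\xi$. So its coefficients are
$\Gamma$-invariant elements of $\calr$, that is, Laurent polynomials in $j$.
\end{proof}

\subsubsection{The transverse map}\label{ss:transverse}
Near $e$, we represent each component of an element of $G$ by a matrix
$\left[\begin{smallmatrix}1+u_1&u_2\\u_3&1\end{smallmatrix}\right]$. This gives
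$3n$ coordinates on $G$, centered at $e$. For $\rho<1$ in $|\Ci^\times|$, the
polydisc on which all of them have absolute value at most $\rho$ is a subgroup
of $G$. We call it a \emph{polydisc subgroup}.

Let $V$ be a smooth affine variety with an \'etale map $y\colon V\to\A^r$, and
let
\[
x\colon V\to\Gm^n\qquad\text{and}\qquad m\colon V\to G
\]
be morphisms. For each local analytic inverse $\sigma$ of $\bj$, we call
\[
\Lambda(w):=m(w)\,\bM\bigl(\sigma(x(w))\bigr)^{-1}
\]
a \emph{branch of the transverse map}. Every point of $V$ has a neighborhood on
which a branch is defined, and which $y$ identifies with a polydisc. Although
$\Lambda$ is only analytic, its normalized jets are algebraic.

\begin{lem}\label{l:jets}
Let $f$ be an analytic function germ on $G$ at $e$. There are regular functions
$c_\alpha$ on $V$, for $\alpha\in\mathbb N^r$, such that
\[
f\bigl(\Lambda(w')\Lambda(w)^{-1}\bigr)
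=\sum_\alpha c_\alpha(w)\,\bigl(y(w')-y(w)\bigr)^\alpha
\]
for every branch $\Lambda$, every $w$ in its domain, and all $w'$ near $w$.
\end{lem}

\begin{proof}
Let $R=\Ci[V]$ and $\varepsilon=(\varepsilon_1,\dots,\varepsilon_r)$. As $y$ is
\'etale, the substitution $y\mapsto y+\varepsilon$ extends uniquely to a
homomorphism $R\to R[\![\varepsilon]\!]$ lifting the identity of $R$. Evaluating
its coefficients at $w$ gives the Taylor expansion at $w$ in
$\varepsilon=y(w')-y(w)$. By Lemma~\ref{l:ode}, applied in each coordinate,
\[
\Lambda(w')\Lambda(w)^{-1}=m(w')\,N\bigl(x(w),\,x(w')-x(w)\bigr)\,m(w)^{-1}.
\]
The expansion of the right-hand side is a point of $G(R[\![\varepsilon]\!])$
that equals $e$ at $\varepsilon=0$. Its $3n$ coordinates have no constant term,
so substituting them in $f$ gives an element of $R[\![\varepsilon]\!]$.
\end{proof}

\begin{lem}\label{l:fibers}
The dimension $\kappa(w)$ at $w$ of the fiber $\Lambda^{-1}(\Lambda(w))$ does
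not depend on the branch, and it is constant on a dense Zariski open subset of
$V$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:jets} to the $3n$ coordinates of $G$. The completed local
ring $(O_w,\mathfrak m)$ of the fiber at $w$ is the quotient of
$\Ci[\![\varepsilon]\!]$ by the resulting $3n$ series, which do not depend on
the branch. Thus $\dim_{\Ci}O_w/\mathfrak m^{k+1}$ is the corank of a matrix
whose entries are regular functions of $w$, and it is upper semicontinuous for
the Zariski topology. Moreover,
\[
\dim O_w\ge d
\quad\Longleftrightarrow\quad
\dim_{\Ci}O_w/\mathfrak m^{k+1}\ge\binom{k+d}{d}\ \text{ for all }k.
\]
Indeed, if $\dim O_w\ge d$, then the associated graded ring contains $d$
algebraically independent linear forms, by Noether normalization. The converse
holds because the Hilbert--Samuel polynomial has degree $\dim O_w$. So the sets
$\{\kappa\ge d\}$ are Zariski closed, and $\kappa$ takes its minimum on an open
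set.
\end{proof}

\subsubsection{Sparsity}
Let $B$ be a polydisc, $U$ a polydisc subgroup, and $\Lambda\colon B\to U$ an
analytic map. The \emph{analytic closure} of $\Lambda(B)$ is the common zero set
of all analytic functions on $U$ that vanish on $\Lambda(B)$.

\begin{lem}\label{l:sparse}
Suppose that $\Lambda(v)=e$ for some $v\in B$, that $\Lambda(B)$ is Zariski
dense in $G$, and that its analytic closure $S$ is a subgroup of $U$. Then
$S=U$.
\end{lem}

\begin{proof}
Let $f$ be an analytic function on $U$ vanishing on $\Lambda(B)$. Conjugation is
an algebraic action of $G$ that fixes $e$, so $G$ acts algebraically on the jets
of functions at $e$ of any given order. Hence each Taylor coefficient at $v$ of
\[
w\mapsto f\bigl(a\Lambda(w)a^{-1}\bigr)
\]
is a regular function of $a\in G$. These coefficients vanish for $a\in S$,
because $S$ is a group. As $S$ is Zariski dense, they vanish identically. This
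holds for every $f$, so
\begin{equation}\label{e:conj}
a\Lambda(w)a^{-1}\in S\qquad\text{for all }a\in U\text{ and }w\in B.
\end{equation}

By Zariski density we can choose $s\in\Lambda(B)$ with all $n$ components
different from $e$. We claim that the morphism
\[
\psi\colon G\times G\to G,\qquad \psi(a,b)=(asa^{-1})(bsb^{-1})^{-1},
\]
is dominant. It is enough to check this for $n=1$. The image of $\psi$ is stable
under conjugation and depends only on the conjugacy class of $s$. So we may
represent $s$ by a matrix in $\Sl_2$ with lower left entry $c\ne0$. For
$a=\left[\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right]$ one computes
$\tr(asa^{-1}s^{-1})=2+c^2u^2$, and this takes every value in $\Ci$. Matrices in
$\Sl_2(\Ci)$ with a given trace other than $\pm2$ are conjugate. So the image of
$\psi$ contains the classes of all such matrices, which proves the claim.

By \eqref{e:conj} we have $\psi(U\times U)\subset S$, so $f\circ\psi=0$ on
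$U\times U$. A dominant morphism of varieties is flat on a dense open set, and
this set meets $U\times U$. At a point of the intersection, $\psi$ induces a
faithfully flat, hence injective, map of completed local rings. Thus the Taylor
series of $f$ vanishes at some point of $U$, and $f=0$.
\end{proof}

\subsection{Abstract Ax--Schanuel}

\subsubsection{The image of the transverse map}
We first prove the weak form of Remmert's rank theorem that we need.

\begin{lem}\label{l:rank}
Let $\Lambda\colon(\A^r,0)\to(\A^s,0)$ be an analytic map germ. Suppose that for
every $w$ near $0$ the fiber through $w$ has dimension $\kappa$ at $w$, and that
$r<\kappa+s$. Then $f\circ\Lambda=0$ for some nonzero analytic function germ $f$
on $(\A^s,0)$.
\end{lem}

\begin{proof}
Choose germs $\ell=(\ell_1,\dots,\ell_\kappa)$ on $(\A^r,0)$ that restrict to a
system of parameters of the fiber at $0$. By Weierstrass finiteness, the map
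$(\Lambda,\ell)$ makes the ring of convergent series in $r$ variables finite
over the ring of convergent series in $s+\kappa$ variables. This homomorphism is
not injective, since $r<s+\kappa$ and finite extensions preserve dimension. So
$\Phi(\Lambda,\ell)=0$ for some series $\Phi\ne0$, convergent on a product of
polydiscs $D\times D'\subset\A^s\times\A^\kappa$. Also, each coordinate of
$\A^r$ satisfies a monic equation whose coefficients are analytic in
$(\Lambda,\ell)$. Hence $(\Lambda,\ell)$ maps a small polydisc $B$ around $0$
into $D\times D'$ with finite fibers.

Fix $w\in B$, and let $O_w$ be the completed local ring at $w$ of the fiber of
$\Lambda$ through $w$. The $\kappa$ functions $\ell-\ell(w)$ have an isolated
zero on this fiber, so they make $O_w$ finite over the ring of formal series in
$\kappa$ variables. As $\dim O_w=\kappa$, they satisfy no nonzero power series
relation in $O_w$. But $\Phi(\Lambda(w),\ell)=0$ in $O_w$. Therefore
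$\Phi(\Lambda(w),\cdot)$ vanishes identically on $D'$. We take
$f=\Phi(\cdot,\eta)$, with $\eta\in D'$ chosen so that $f\ne0$.
\end{proof}

\begin{lem}\label{l:group}
In the setting of Section~\ref{ss:transverse}, let $\Lambda\colon B\to U$ be a
branch of the transverse map, where $B\subset V^\an$ is a polydisc neighborhood
and $U$ is a polydisc subgroup. If $\Lambda^{-1}(e)$ is Zariski dense in $V$,
then the analytic closure $S$ of $\Lambda(B)$ is a subgroup of $U$.
\end{lem}

\begin{proof}
Let $f$ be an analytic function on $U$ vanishing on $\Lambda(B)$, and let
$c_\alpha$ be the regular functions given by Lemma~\ref{l:jets}. If
$\Lambda(w)=e$, then $f(\Lambda(w')\Lambda(w)^{-1})=f(\Lambda(w'))=0$ for all
$w'$. So the $c_\alpha$ vanish on $\Lambda^{-1}(e)$, and hence on $V$. It
follows that $f(ab^{-1})=0$ for all $a,b\in\Lambda(B)$. By the definition of
$S$, this equality extends first to all $a\in S$ and then to all $b\in S$. Thus
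$SS^{-1}\subset S$.
\end{proof}

\subsubsection{Atypical intersections and monodromy}

\begin{thm}\label{t:abstract}
Let $V$ be a variety with morphisms $x\colon V\to\Gm^n$ and $m\colon V\to G$.
Let $\calv\subset V^\an$ be a Zariski dense irreducible analytic subvariety, and
let $\zeta\colon\calv\to(\Omega^\times)^n$ be an analytic map such that
\[
x=\bj\circ\zeta\qquad\text{and}\qquad m=\bM\circ\zeta\qquad\text{on }\calv.
\]
If $\dim V<\dim\calv+3n$, then there is a smooth affine dense open subset of $V$
on which the monodromy groups of $x$ are not Zariski dense in $G$.
\end{thm}

\begin{proof}
The hypotheses are preserved when we pass to a dense open subset of $V$. So we
may assume that $V$ is as in Section~\ref{ss:transverse} and, by
Lemma~\ref{l:fibers}, that the fiber dimension $\kappa$ is constant. Fix
$v\in\calv$. Let $\sigma$ be the local inverse of $\bj$ with
$\sigma(x(v))=\zeta(v)$, and let $\Lambda$ be the corresponding branch. On a
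neighborhood of $v$ in $\calv$ we have $\sigma\circ x=\zeta$, and hence
$\Lambda=e$. In particular $\kappa\ge\dim\calv$, so $\dim V<\kappa+3n$.

Lemma~\ref{l:rank} gives a nonzero germ $f$ at $e$ with $f\circ\Lambda=0$.
Choose a polydisc subgroup $U$ on which $f$ converges, and a polydisc
neighborhood $B$ of $v$ with $\Lambda(B)\subset U$. The analytic closure $S$ of
$\Lambda(B)$ is then different from $U$. By the identity principle, every
neighborhood of $v$ in $\calv$ is Zariski dense in $V$. So $S$ is a subgroup, by
Lemma~\ref{l:group}. Lemma~\ref{l:sparse} now shows that some nonzero regular
function $P$ on $G$ vanishes on $\Lambda(B)$.

Let $Z$ be the component of $V_x$ through $(v,\zeta(v))$, and let $\Delta$ be
its stabilizer. The analytic function
\[
(w,z)\mapsto P\bigl(m(w)\bM(z)^{-1}\bigr)
\]
vanishes near $(v,\zeta(v))$, hence on the connected smooth space $Z$. For
$\gamma\in\Delta$, its value at the point $(v,\gamma^{-1}\zeta(v))\in Z$ is
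$P(\gamma)$, by \eqref{e:equivariant}. Thus $P$ vanishes on $\Delta$.
\end{proof}

\subsection{From monodromy to weakly-special}

The second half of the proof consists of the following statement.

\begin{thm}\label{t:monodromy}
Let $V$ be a smooth affine variety and $x\colon V\to\Gm^n$ a morphism whose
image lies in no proper weakly-special subvariety of $\A^n$. Then the monodromy
groups of $x$ are Zariski dense in $G$.
\end{thm}

We first treat a smooth affine curve $W$ with one coordinate, and then with two.

\subsubsection{One coordinate}
A nonconstant morphism $x\colon W\to\Gm$ is finite and flat over $\A^1-\Sigma$
for every sufficiently large finite set $\Sigma$ containing $0$.

\begin{lem}\label{l:one}
For such $x$ and $\Sigma$, and every component $Z$ of $W_x$, the projection
$Z\to\Omega$ is finite, flat and surjective over $\Omega_\Sigma$. The monodromy
groups of $x$ have finite index in $\Gamma$.
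\end{lem}

\begin{proof}
Over $\Omega_\Sigma$, the projection $W_x\to\Omega$ is a base change of $x$, so
it is finite and flat of degree $\deg x$. By \eqref{e:cover}, the component $Z$
maps onto $W$, so it has points over $\Omega_\Sigma$. As $Z$ is open and closed
in $W_x$, it is also finite and flat over $\Omega_\Sigma$. Its degree is
constant and positive, since $\Omega_\Sigma$ is connected. Hence $W_x$ has at
most $\deg x$ components, and their stabilizers have finite index.
\end{proof}

\subsubsection{Two coordinates}

\begin{prop}\label{p:pair}
Let $x=(x_1,x_2)\colon W\to\Gm^2$ have nonconstant coordinates, and let $\Delta$
be a monodromy group of $x$. If both projections $\Delta\to\Gamma$ are
injective, then $x(W)$ is contained in a Hecke correspondence.
\end{prop}

\begin{proof}
Let $Z$ be a component of $W_x$ with stabilizer $\Delta$. It is a connected
smooth curve, with two projections $z_1,z_2\colon Z\to\Omega$. By
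Lemma~\ref{l:functorial}(2), it maps isomorphically onto a component of
$W_{x_i}$ for $i=1,2$. So Lemma~\ref{l:one} gives a finite set $\Sigma$ such
that both $z_i$ are finite, flat and surjective over $\Omega_\Sigma$. It also
shows that $\Delta_i:=\pr_i(\Delta)$ has finite index in $\Gamma$.

\smallskip
\noindent\emph{Step 1: $z_2$ is algebraic over $\Ci(z_1)$.}
Choose a closed disc $D\subset\Omega_\Sigma$, with center $b$ and radius $\rho$.
The function $z_2-b$ has finitely many zeros on $Z$. Hence there is a nonzero
polynomial $P$ such that
\[
\varphi:=\frac{P(z_1)}{z_2-b}
\]
is holomorphic on $Z$. The set $z_2^{-1}(D)$ is finite over $D$, hence affinoid,
so $\varphi$ is bounded on it. Outside this set, $|\varphi|\le|P(z_1)|/\rho$.
Therefore, for some constant $C$,
\[
|\varphi|\le C\max(1,|z_1|)^{\deg P}\qquad\text{on }Z.
\]
Consider the characteristic polynomial of $\varphi$ for the finite flat map
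$z_1\colon z_1^{-1}(\Omega_\Sigma)\to\Omega_\Sigma$. Its coefficients are
holomorphic on $\Omega_\Sigma$. At each point they are, up to sign, the
elementary symmetric functions of the values of $\varphi$ on the fiber, counted
with multiplicity. So they have polynomial growth, and they are polynomials by
Lemma~\ref{l:liouville}. By Cayley--Hamilton and the identity principle,
$\varphi$ is integral over $\Ci[z_1]$. Hence $z_2=b+P(z_1)/\varphi$ is algebraic
over $\Ci(z_1)$, in the fraction field of the domain $\mathscr O(Z)$.

\smallskip
\noindent\emph{Step 2: up to exchanging the coordinates,
$z_2=\delta(z_1^{p^k})$ with $\delta\in\pgl_2(\Ci)$ and $k\ge0$.}
The field $K=\Ci(z_1,z_2)$ is finite over each $\Ci(z_i)$. An element
$(\gamma_1,\gamma_2)\in\Delta$ acts on $Z$, and so it induces an automorphism of
$K$ sending $z_i$ to $\gamma_iz_i$. This automorphism preserves the separable
closure $K_i$ of $\Ci(z_i)$ in $K$. Hence the finite set of points of $\p^1$
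that ramify in $K_i/\Ci(z_i)$ is stable under $\Delta_i$. By
Lemma~\ref{l:cusps} this set is empty, and the Riemann--Hurwitz formula gives
$K_i=\Ci(z_i)$.

Thus $K/\Ci(z_i)$ is purely inseparable, say of degree $p^{k_i}$. Then $K$ is
contained in $\Ci(z_i^{1/p^{k_i}})$, and the two fields are equal because they
have the same degree over $\Ci(z_i)$. We may assume that $k:=k_2-k_1\ge0$.
Raising to the power $p^{k_2}$ gives $\Ci(z_2)=\Ci(z_1^{p^k})$, as required.

\smallskip
\noindent\emph{Step 3: $k=0$ and $\delta\in\pgl_2(F)$.}
The map $\theta(z)=\delta(z^{p^k})$ is a bijection of $\p^1(\Ci)$. Since $Z$ is
stable under $\Delta$, we have $\theta\circ\gamma_1=\gamma_2\circ\theta$ for all
$(\gamma_1,\gamma_2)\in\Delta$. So $\theta$ maps the cusps of $\Delta_1$ onto
the cusps of $\Delta_2$. By Lemma~\ref{l:cusps}, this says that
\[
\delta\bigl(\p^1(F^{p^k})\bigr)=\p^1(F).
\]
In particular $\delta$ sends $0$, $1$ and $\infty$ into $\p^1(F)$, so
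$\delta\in\pgl_2(F)$. Then $F^{p^k}=F$, which forces $k=0$. Thus
$z_2=\delta z_1$ on $Z$. As $Z$ maps onto $W$, we obtain
$x(W)\subset T_\delta$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:monodromy}}

\begin{proof}
By hypothesis no $x_i$ is constant, and each condition
$(x_i,x_k)\in T_\gamma$ with $i\ne k$ defines a proper closed subset of $V$.
There are countably many such subsets and $\Ci$ is uncountable, so some point
$v$ lies in none of them. Choose $v'\in V$ with $x_i(v')\ne x_i(v)$ for all $i$.
Any two points of a variety lie on an irreducible curve
\cite[Section~6]{mumford}. Let $W$ be the normalization of such a curve through
$v$ and $v'$. The hypothesis of the theorem holds for $W$, so by
Lemma~\ref{l:functorial}(1) we may assume that $V=W$.

Let $\Delta$ be a monodromy group and $H\subset G$ its Zariski closure. The
projections of $H$ are closed subgroups, and those of $\Delta$ are monodromy
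groups by Lemma~\ref{l:functorial}(2). Lemmas~\ref{l:one} and~\ref{l:cusps} give
$\pr_i(H)=\pgl_2$ for all $i$.

Let $i\ne k$. The kernel of either projection $\pr_{ik}(H)\to\pgl_2(\Ci)$ is a
normal subgroup of the other factor, because $\pr_{ik}(H)$ maps onto that
factor. By Proposition~\ref{p:pair}, the two kernels are not both trivial. Since
$\pgl_2(\Ci)$ is simple, one of them is a whole factor. Hence
$\pr_{ik}(H)=\pgl_2^2$.

We finish with Ribet's commutator argument \cite[Section~3]{ribet}. Put $H_1=H$,
and $H_k=\{a\in H:a_2=\dots=a_k=e\}$ for $k\ge2$. We show by induction that
$\pr_1(H_k)=\pgl_2$. Given $\alpha,\beta\in\pgl_2(\Ci)$, choose $a\in H_{k-1}$
with $a_1=\alpha$, and $b\in H$ with $b_1=\beta$ and $b_k=e$. The commutator
$[a,b]$ lies in $H_k$ and has first component $[\alpha,\beta]$. Commutators
generate $\pgl_2(\Ci)$, which completes the induction. For $k=n$ we find that
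$H$ contains the first factor of $G$. By symmetry it contains every factor, so
$H=G$.
\end{proof}

\subsubsection{Proof of Theorem~A, and Ax--Lindemann}\label{ss:proofA}

\begin{proof}[Proof of Theorem~A]
On $\calv$ we have $z_i\ne\infty$ and $h_i\ne0$ for all $i$. If some $g_i$
vanishes identically on $\calv$, then $\pi_j^n(V)$ lies in the weakly-special
hyperplane $x_i=0$. Otherwise, replace $V$ by its dense open subset where
$z_i\ne\infty$ and $g_ih_i\ne0$ for all $i$, and replace $\calv$ by its
intersection with this subset. This changes neither the two dimensions nor the
Zariski closure of $\pi_j^n(V)$.

Now $x:=\pi_j^n$ is a morphism $V\to\Gm^n$. Evaluating the formula
\eqref{e:frame} on the coordinates $(z_i,E_i,g_i,h_i)$ defines a morphism
$m\colon V\to G$. Let $\zeta=(z_1,\dots,z_n)|_{\calv}$. Since
$\calv\subset\lcal$, we have $x=\bj\circ\zeta$ and $m=\bM\circ\zeta$ on $\calv$.
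By Theorem~\ref{t:abstract}, the monodromy of $x$ on some smooth affine dense
open subset $V^\circ$ is not Zariski dense. By Theorem~\ref{t:monodromy}, a
proper weakly-special subvariety contains $x(V^\circ)$. Being closed, it
contains the Zariski closure of $\pi_j^n(V)$.
\end{proof}

As usual, one obtains an Ax--Lindemann theorem with derivatives, here for every
$q$.

\begin{cor}
Let $W\subset(\p^1)^n$ be a closed subvariety, and let $\mathscr W$ be an
irreducible component of $W^\an\cap\Omega^n$. Suppose that $\bj(\mathscr W)$
lies in no proper weakly-special subvariety. Then the $3n$ functions $E(z_i)$,
$g(z_i)$, $h(z_i)$ on $\mathscr W$ are algebraically independent over $\Ci(W)$.
\end{cor}

\begin{proof}
The graph of these functions over $\mathscr W$ has dimension $\dim W$. By
Theorem~A, its Zariski closure has dimension at least $\dim W+3n$, so it is all
of $W\times\A^{3n}$.
\end{proof}

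\end{document}
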